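\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bH}{{\bf H}}
\newcommand{\ord}{{\rm ord}\,}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\ev}{{\rm ev}}

\title{Mazur's growth number problem for non-ordinary modular forms of higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

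Let $f$ be a newform of even weight at least four which is non-ordinary at $p$,
with Frobenius eigenvalues whose ratio is not a root of unity. We prove that over
an imaginary quadratic field in which $p$ splits, the $p$-adic Abel-Jacobi image
attached to $f$ at a ramified prime can grow without bound in only one
$\Z_p$-extension, namely the anticyclotomic one.

\section*{Introduction}

The purpose of this paper is to show that for non-ordinary modular forms of higher
weight there is a local reason why the anticyclotomic $\Z_p$-extension is the only
one which can carry a growing supply of cycles like the Heegner cycles.

An imaginary quadratic field $K$ has infinitely many $\Z_p$-extensions
$L=\bigcup L_n$. For an elliptic curve over $\Q$ with good ordinary reduction at
$p$, the corank of the Selmer group over $L_n$ has the form $\lambda p^n+O(1)$.
Mazur \cite{ma} conjectured that the growth number $\lambda$ vanishes unless $L$ is
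anticyclotomic. In particular the Mordell-Weil rank should be bounded in every other
$\Z_p$-extension. Both questions make sense for any newform $f$ of even weight $k$
on $\Gamma_0(N)$. The Selmer group is then the Bloch-Kato group $H^1_f(L_n,V)$ of
the self-dual Galois representation $V$ of $f$, points become cycles on the
Kuga-Sato variety, and the logarithm of a point becomes the $p$-adic Abel-Jacobi
image of a cycle.

The cyclotomic extension is dealt with by theorems of Kato and Rohrlich, see
\cite{ka}. In the anticyclotomic extension growth does occur, as Cornut \cite{co}
and Vatsal \cite{va} have shown in weight two, and Castella and Hsieh \cite{ch} in
higher weight. For ordinary elliptic curves, Iwasawa theory in two variables leaves
a finite but unspecified set of further exceptions. These have been excluded under
additional hypotheses in \cite{ghkl} and \cite{kl}. For supersingular elliptic
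curves, Lei and Sprung \cite{ls} have bounded the rank in the $\Z_p^2$-extension.

Can one say which $\Z_p$-extensions are exceptional, without any assumption on
$L$-values or heights? We do this for $k\geq 4$, if $p\nmid 2N$ is a split prime at
which $f$ is non-ordinary and the ratio of the two roots of the Hecke polynomial is
not a root of unity. An example is the form $\Delta$ with $p=3,5$ or $7$. Let $L$ be
any $\Z_p$-extension other than the anticyclotomic one, and let $v$ be a prime which
ramifies in $L$. We show in Theorem 3.5 that the image of $H^1_f(L_n,V)$ in the
local cohomology above $v$ is independent of $n$ for large $n$. Hence so is the span
of the Abel-Jacobi images at $v$ of all cycles. For an elliptic curve the
corresponding statement about points is equivalent to the boundedness of the
Mordell-Weil rank.

In fact we work over an arbitrary number field $K$ in which $p$ splits completely.
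Local class field theory attaches to $L$ an exponent $c_v\in\Z_p$ for every $v|p$.
We prove that a growth number always exists (Proposition 3.2), and that the Selmer
groups of almost all twists of $V$ by characters of ${\rm Gal}(L/K)$ are locally
trivial at $v$ as soon as $c_v\neq 0$ and $c_v\neq\pm c_w$ for all $w\neq v$
(Theorem 3.3).

We do not obtain the Selmer group form of the conjecture in full. If $K$ is
imaginary quadratic and $L$ is ramified at both primes over $p$ and not
anticyclotomic, we show that the growth number equals the defect in the weak
Leopoldt conjecture for $V$ over $L$. This defect vanishes whenever $H^1_f(K,V)$
injects into the local cohomology at $p$, but we do not prove that it always
vanishes. Nor does our method apply to ordinary primes or to elliptic curves.

In section 1 we describe the local Bloch-Kato conditions by means of Perrin-Riou's
regulator \cite{pr1}, in the version of Loeffler and Zerbes \cite{lz}. Its
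coordinates with respect to the two Frobenius-stable splittings of the Hodge
filtration form a matrix of unbounded analytic functions. Such logarithm matrices,
and the device of dividing by logarithms in order to get bounded functions, go back
to Pollack \cite{po}, Sprung \cite{sp} and Lei, Loeffler and Zerbes \cite{llz}.

However, since $f$ is defined over $\Q$, the local representations at the primes
over $p$ are all the same, and their local conditions might conspire. In the
anticyclotomic extension they do. In section 2 we tell them apart by letting the
$p$-power roots of unity act by translation. The determinant of the matrix at $v$
vanishes where $c_v\log x=i\log(1+p)$ for an integer $|i|<k/2$, and for $k\geq4$
this set remembers $c_v$ up to sign. From this we deduce that the local conditions
at primes with different $\pm c_v$ are algebraically independent over the Iwasawa
algebra. In section 3 we combine this with global duality.

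In an appendix we treat CM fields, and show that over an imaginary abelian field the
Selmer groups are bounded in all $\Z_p$-extensions outside a hypersurface.

\section{Selmer groups and regulator maps}

We begin by fixing notation and recalling the results from Galois cohomology which
we need. Throughout, $p$ is an odd prime, $\overline{\Q}$ is embedded in
${\mathbb C}_p$, and $\ord p=1$. We write $\mu$ for the group of $p$-power roots of
unity and put $u=1+p$. ``Almost all'' means all but finitely many.

Let $f=\sum a_nq^n$ be a normalized newform of even weight $k\geq4$ on
$\Gamma_0(N)$, where $p\nmid N$. Let $\alpha,\beta$ be the roots of
$X^2-a_pX+p^{k-1}$. We always assume
\[ (H)\qquad \ord a_p>0, \mbox{ and } \alpha/\beta \mbox{ is not a root of unity.}\]
This holds for instance if $0<\ord a_p<(k-1)/2$. The numbers $h_1=\ord\alpha$ and
$h_2=\ord\beta$ are positive, and $h_1+h_2=k-1$.

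Let $E$ be a finite extension of $\Q_p$ containing $\alpha$, $\beta$ and all $a_n$.
Let $V\simeq V^*(1)$ be the self-dual twist of the $E$-linear Galois representation
of $f$, and let $T\subset V$ be a stable lattice. The representation $V'=V(k/2-1)$
is crystalline at $p$ with Hodge-Tate weights $0$ and $k-1$, where the cyclotomic
character $\epsilon$ has weight $1$. The Frobenius $\varphi$ on $D=D_{cris}(V')$ has
the eigenvalues $\alpha^{-1}$ and $\beta^{-1}$, see \cite{sch}. Since $0<h_i<k-1$,
weak admissibility shows that $V$ is absolutely irreducible at $p$, and that the
line $\Fil^0D$ is not $\varphi$-stable. We choose an eigenbasis of $D$ in which
$\varphi(\Fil^0D)$ is spanned by $(1,1)^t$. Then $\varphi^{n+1}(\Fil^0D)$ is spanned
by
\[ e_n=(\alpha^{-n},\beta^{-n})^t .\]
By $(H)$ the lines $\langle e_n\rangle$ are pairwise distinct.

Let $F$ be the closure of $E\Q_p^{ur}$ in ${\mathbb C}_p$, and let $\Fb$ be its
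algebraic closure. Consider the multiplicative group $\D=\{x\in\Fb:|x-1|<1\}$. We
denote by $\cO$ the ring of those power series in $x-1$ which converge on $\D$ and
have coefficients in some finite extension of $F$. Let $\cM$ be its field of
fractions, and let $\cB\subset\cM$ be the field of fractions of the bounded series.
Since $F$ is discretely valued, the Weierstrass preparation theorem shows that a
non-zero element of $\cB$ has only finitely many zeros and poles.

For $g\in\cO$ let $\|g\|_n$ be the supremum of $|g|$ on $|x-1|\leq p^{-1/p^n}$.
These norms are multiplicative and non-decreasing in $n$. We say that $g$ has order
$\leq h$ if $\|g\|_n=O(p^{nh})$. Recall that $\|\log x\|_n$ lies between two
positive constant multiples of $p^n$.

For $0\neq c\in\Z_p$ put
\[ S_c=\{s\in\D:\ s^c=u^i\zeta \mbox{ for an integer $|i|<k/2$ and some }
\zeta\in\mu\}.\]
If this $\zeta$ has order $p^n$, we call $n=n(s)$ the level of $s$. The set $S_c$
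consists of $k-1$ cosets of $\mu$, one of which is $\mu$ itself. Every level occurs
in every coset, and it occurs finitely often. For fixed $\psi\in\mu$ we have
$n(\psi s)=n(s)$ for almost all $s\in S_c$. Replacing $c$ by $-c$ changes neither
$S_c$ nor the levels.

We call $\bL\in M_2(\cO)$ a {\em logarithm matrix of exponent $c$} if it has the
following properties:

1) The entries of the $i$-th row have order $\leq h_i$.

2) For almost all $s\in S_c$ the columns of $\bL(s)$ lie in
$\langle e_{n(s)}\rangle$.

3) $\det\bL\neq0$.

Now let $K$ be a number field in which $p$ splits completely. Let $L/K$ be a
$\Z_p$-extension with layers $L_n$ and Galois group $\Gamma$, and fix a topological
generator $\gamma$. For $v|p$ the local reciprocity map sends
$u\in K_v^\times=\Q_p^\times$ to an element $\gamma^{c_v}$. The prime $v$ ramifies
in $L$ iff $c_v\neq0$. We call $v$ {\em isolated} if $c_v\neq0$ and
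$c_v\neq\pm c_w$ for all other primes $w|p$.

For $s\in\D\cap\overline{\Q}_p$ let $\chi_s$ be the character of $\Gamma$ with
$\chi_s(\gamma)=s$, and put $V_s=V\otimes\chi_s$. In all cohomology groups of $V_s$
we extend scalars to $\Fb$. Let $G$ be the Galois group of the maximal extension of
$K$ unramified outside $Np\infty$.

Let $\zeta\in\mu$. At a finite place $w\nmid p$ all cohomology of $V_\zeta$
vanishes, since $V$ is pure of weight $-1$, see \cite{ca}. For $v|p$ and any $s$,
irreducibility and local duality show that $H^0(K_v,V_s)=H^2(K_v,V_s)=0$, so that
$H^1(K_v,V_s)$ has dimension two. The Bloch-Kato subspaces $H^1_f(K_v,V_\zeta)$ and
$H^1_f(K_v,V_{\zeta^{-1}})$ annihilate each other under the local Tate pairing, see
\cite{bk}. The Selmer group
\[ H^1_f(K,V_\zeta)\subset H^1(G,V_\zeta)\]
consists of the classes $z$ with $\loc_v z\in H^1_f(K_v,V_\zeta)$ for all $v|p$. Let
$H^1_{str}(K,V_\zeta)$ be the subspace where $\loc_vz=0$ for all $v|p$. Since all
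local $H^2$ vanish, Poitou-Tate duality gives
\[ (1)\qquad \dim H^1_{str}(K,V_\zeta)=\dim H^2(G,V_{\zeta^{-1}}).\]
By Shapiro's lemma, $H^1_f(L_n,V)\otimes_E\Fb$ is the direct sum of the
$H^1_f(K,V_\zeta)$ with $\zeta^{p^n}=1$, compatibly with localization.

We regard $\Lambda=\cO_E[[\Gamma]]$ as a subring of $\cB$ by $\gamma\mapsto x$. Let
$G$ act on $\Lambda$ by the tautological character, and put
$\bH^i=H^i(G,T\otimes\Lambda)$. These are finitely generated $\Lambda$-modules. The
fibre of $\bH^2$ at $\zeta$ is $H^2(G,V_\zeta)$. The fibre of $\bH^1$ at $\zeta$
injects into $H^1(G,V_\zeta)$ with cokernel ${\rm Tor}_1^\Lambda(\bH^2,\Fb)$. Hence
a maximal $\Lambda$-linearly independent system in $\bH^1$ specializes to a basis of
$H^1(G,V_\zeta)$ for almost all $\zeta$. Put
\[ \delta(L)=\rk_\Lambda\bH^2 .\]
The weak Leopoldt conjecture for $V$ over $L$ is the assertion $\delta(L)=0$. By
$(1)$ we have
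\[ (2)\qquad \delta(L)\leq\dim H^1_{str}(K,V_\zeta)\]
for all $\zeta\in\mu$, with equality for almost all $\zeta$.

For $v|p$ put $M_v=H^1(K_v,T\otimes\Lambda)[1/p]$. As $H^0$ and $H^2$ vanish for all
twists, this is a free $\Lambda[1/p]$-module of rank two whose fibre at $s$ is
$H^1(K_v,V_s)$.

\begin{proposition}
For every $v|p$ there is a $\Lambda$-linear map $\cL_v:M_v\rightarrow\cO^2$ with the
following properties.

i) For $\zeta\in\mu$ the induced map $H^1(K_v,V_\zeta)\rightarrow\Fb^2$ has kernel
$H^1_f(K_v,V_\zeta)$.

ii) If $c_v=0$, the image of $\cL_v$ consists of bounded functions.

iii) If $c_v\neq0$, the images of a basis of $M_v$ are the columns of a logarithm
matrix of exponent $c_v$.
\end{proposition}

{\bf Proof: } Let $H$ be the Galois group over $\Q_p$ of the compositum of
$\Q_p(\mu)$ and the unramified $\Z_p$-extension. In \cite{lz}, section 4 (see
Theorem 4.7, Proposition 4.8 and Theorem 4.15) an $\cO_E[[H]]$-linear map is
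constructed which sends a class $z$ in the Iwasawa cohomology of $V'$ over this
field to a distribution on $H$ with values in $D\otimes_EF$. It has the following
properties.

a) The coordinate belonging to $\alpha^{-1}$, respectively $\beta^{-1}$, has order
$h_1$, respectively $h_2$, in the cyclotomic direction. Both have order $0$ in the
unramified direction.

b) Let $\omega$ be a de Rham character of $H$ of weight $j\geq0$ and conductor
$p^m$. Up to a non-zero scalar, the value at $\omega$ is obtained from
\[\exp^*(z_\omega)\in\Fil^0D_{dR}(V'\otimes\omega^{-1})\simeq\Fil^{-j}D\]
by applying $\varphi^m$ if $m\geq1$, and by applying the operator
$(1-\varphi)(1-p^{-1}\varphi^{-1})^{-1}$ of $V'\otimes\omega^{-1}$ if $m=0$.

At $v$ the characters $\chi_s$ factor through $H$. We define $\cL_v$ by evaluating
at $\omega=\epsilon^{k/2-1}\chi_s^{-1}$, so that $V'\otimes\omega^{-1}=V_s$. This
gives a map on $M_v$, since by the vanishing of $H^0$ and $H^2$ the local Iwasawa
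cohomology commutes with base change after inverting $p$. The restriction of
$\chi_s$ to inertia is determined by $s^{c_v}$, and $|s^{c_v}-1|\leq|s-1|$. Hence a)
implies ii) and property 1) of a logarithm matrix.

For $\zeta\in\mu$ the eigenvalues of Frobenius on $D_{cris}(V_{\zeta^{\pm1}})$ have
complex absolute value $p^{-1/2}$. Therefore the operator in b) is invertible, and
the kernel $H^1_g$ of $\exp^*$ equals $H^1_f$. This proves i).

Let $c_v\neq0$, and let $s\in S_{c_v}$ have level $n\geq1$. Then $\omega$ has
conductor $p^{n+1}$ and weight $0\leq j\leq k-2$. Thus $\Fil^{-j}D=\Fil^0D$, and b)
gives property 2). Finally choose $s$ such that $\omega$ is de Rham of weight
$j\geq k-1$ and of conductor $p^2$. Then $\Fil^{-j}D=D$, and $D_{cris}$ vanishes for
$V_s$ and for $V_s^*(1)$. By \cite{bk}, 3.8 the map $\exp^*$ is bijective. Hence
$\cL_v$ has rank two at $s$, which gives property 3).\hfill$\Box$

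\section{Logarithm matrices}

The group $\mu$ acts on $\cM$ and on $\cB$ by $(\psi g)(x)=g(\psi x)$. In this
section we study the semilinear representations of $\mu$ defined by logarithm
matrices. Only exponents for which a logarithm matrix exists will be considered. Put
\[ \ell_c(x)=\prod_{|i|<k/2}(c\log x-i\log u).\]
This function has simple zeros at the points of $S_c$ and no other zeros.

\begin{lemma}
Suppose that $g\in\cO$ has order $\leq h$ and vanishes at almost all points of
$S_c$. If $h=k-1$, then $g\in\ell_c\cB$. If $h<k-1$, then $g=0$.
\end{lemma}

{\bf Proof: } For a suitable polynomial $b\neq0$ the quotient $bg/\ell_c$ lies in
$\cO$, and $\|bg/\ell_c\|_n=O(p^{n(h-k+1)})$. In the first case it is bounded. In
the second case it vanishes, since the norms are non-decreasing in $n$.\hfill$\Box$

\begin{lemma}
Let $\bL$ and $\bL'$ be logarithm matrices of exponent $c$. Then
$\det\bL\in\ell_c\cB^\times$ and $\bL^{-1}\bL'\in GL_2(\cB)$.
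\end{lemma}

{\bf Proof: } The determinant formed from any two columns of $\bL$ or $\bL'$ has
order $\leq h_1+h_2=k-1$, and it vanishes at almost all points of $S_c$. By Lemma
2.1 it lies in $\ell_c\cB$. Now use Cramer's rule.\hfill$\Box$

~

Hence the two-dimensional $\cB$-vector space
\[ \cV_c=\bL\,\cB^2\subset\cM^2 \]
does not depend on $\bL$, and $\cV_{-c}=\cV_c$. For $\psi\in\mu$ the translate
$\bL(\psi x)$ is again a logarithm matrix of exponent $c$. Therefore $\cV_c$ is
stable under $\mu$.

For $s\in\D$ let $\cO_s\subset\cM$ be the ring of functions which are regular at
$s$, and put $\tau=x-s$. At almost all $s\in S_c$ the function $\det\bL$ has a
simple zero. At such a point $\bL(s)$ has rank one, and with $e'=(1,0)^t$ we get
\[ (3)\qquad \bL\,\cO_s^2=\cO_s\,e_{n(s)}\oplus\cO_s\,\tau e' .\]
Indeed, the left side is contained in the right side, and both have colength one in
$\cO_s^2$.

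Since the columns of $\bL$ are an $\cM$-basis of $\cM^2$, we may regard elements $q$
of tensor products and symmetric powers of the spaces $\cV_c$ as vector-valued
meromorphic functions. For $q\neq0$, the first non-zero Laurent coefficient at $s$
will be called the leading term. If the line $\cB q$ is stable under $\mu$, then
$q(\psi x)$ is a scalar function times $q(x)$. Hence the leading terms of $q$ at the
points of one coset of $\mu$ are all proportional.

The case $m=1$ of the following lemma is a variant of the theorem of Perrin-Riou
\cite{pr2} and Berger \cite{be} on universal norms.

\begin{lemma}
i) For $m\geq1$ there is no $\mu$-stable line in $\Sym^m\cV_c$.

ii) If $c'\neq\pm c$, there is no $\mu$-stable line in $\cV_c\otimes\cV_{c'}$.
\end{lemma}

{\bf Proof: } i) Suppose that $q$ spans a stable line. The symmetric algebra of
$\cV_c$ is a polynomial ring over $\cB$ on which $\mu$ acts by ring automorphisms.
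So the product of the distinct irreducible factors of $q$ also spans a stable line,
and we may assume that $q$ is squarefree.

Let $m=1$. After scaling, $q=\bL b$ for a vector $b$ of bounded series. At almost
all $s\in S_c$ we have $q(s)\in\langle e_{n(s)}\rangle$. If $q(s)\neq0$, this is the
leading term. As the lines $\langle e_n\rangle$ are distinct, this happens for at
most one level in each coset. Hence $q$ vanishes at almost all points of $S_c$. Its
coordinates have order $\leq h_i<k-1$, so $q=0$ by Lemma 2.1, a contradiction.

Now let $m\geq2$. Write $q$ as a binary form over $\cB$ in the columns of $\bL$. Its
discriminant is a non-zero element of $\cB$. Hence at almost all $s\in S_c$ its
coefficients are regular, and their values define a squarefree form. By $(3)$ we can
then write
\[ q=\sum_{i=0}^m b_i\,e_n^{m-i}(\tau e')^i,\qquad b_i\in\cO_s,\quad n=n(s),\]
where $b_0(s)$ and $b_1(s)$ are not both zero. If $b_0(s)\neq0$, the leading term of
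$q$ is $b_0(s)e_n^m$. Otherwise it is
\[ (b_0/\tau)(s)\,e_n^m+b_1(s)\,e_n^{m-1}e' .\]
In both cases it is divisible by $e_n$. Letting $s$ run through one coset, we find a
non-zero binary form with infinitely many non-proportional linear factors. This is
absurd.

ii) We write the elements of $\cV_c\otimes\cV_{c'}$ as matrices
$q=\bL C\,\bL'^{\,t}$, where $C\in M_2(\cB)$ and $\bL'$ is a logarithm matrix of
exponent $c'$. Suppose that $q$ spans a stable line. If $C$ has rank one, then $q$
is a pure tensor. Its first factor spans a stable line in $\cV_c$, contrary to i).

So $C$ is invertible. The set $\log S_c$ consists of the $k-1$ numbers
$i\log(u)/c$ with $|i|<k/2$. Since $k\geq4$, the sum of their squares is not zero,
and it determines $c^2$. Hence $S_c$ contains a coset of $\mu$ which is disjoint
from $S_{c'}$. At almost all points $s$ of this coset $C(s)$ is defined and
invertible, and so is $\bL'(s)$ by Lemma 2.2. Thus the leading term of $q$ at $s$ is
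a matrix with column space $\langle e_{n(s)}\rangle$. These matrices are not all
proportional, a contradiction.\hfill$\Box$

~

Let $c_1,\ldots,c_t$ be non-zero exponents with $c_i\neq\pm c_j$ for $i\neq j$.
Consider
\[ P=\Sym^\bullet\cV_{c_1}\otimes_\cB\cdots\otimes_\cB\Sym^\bullet\cV_{c_t}.\]
This is a polynomial ring over $\cB$ in $t$ pairs of variables. For
$m=(m_1,\ldots,m_t)$ let $P_m=\bigotimes_i\Sym^{m_i}\cV_{c_i}$. We call the
elements of the spaces $P_m$ homogeneous.

\begin{proposition}
The only $\mu$-stable $\cB$-subspaces of $P_m$ are $0$ and $P_m$.
\end{proposition}

{\bf Proof: } A $\mu$-invariant element of $\cB$ takes each of its values infinitely
often, hence it is constant. Therefore the finite-dimensional $\cB$-vector spaces
with a semilinear action of $\mu$ form a Tannakian category over the algebraically
closed field $\Fb$. By \cite{de}, 6.20 the Tannakian subcategory generated by the
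$\cV_{c_i}$ is neutral. So it is the category of representations of an algebraic
subgroup ${\cal G}\subset GL_2^t$ over $\Fb$, with $\cV_{c_i}$ corresponding to the
$i$-th projection $\rho_i$.

Every proper algebraic subgroup of $PGL_2$ has a finite orbit on the projective
line, hence it stabilizes a line in some symmetric power. By Lemma 2.3 i) we conclude
that $\rho_i({\cal G})$ maps onto $PGL_2$, so that it contains $SL_2$. By Lemma 2.3
ii), for $i\neq j$ neither $\rho_i$ nor its dual is a twist of $\rho_j$ by a
character. Under these two conditions the Goursat-Kolchin-Ribet criterion
(\cite{katz}, 1.8.2) says that ${\cal G}$ contains $SL_2^t$. The representation
$\bigotimes_i\Sym^{m_i}$ of $SL_2^t$ is irreducible.\hfill$\Box$

~

Let $\ev:P\rightarrow\cM$ be the homomorphism of $\cB$-algebras which sends a vector
in $\cV_{c_i}$ to its first coordinate. It commutes with $\mu$. For $q\in P$ we
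abbreviate $\ev(q)(\zeta)$ by $q[\zeta]$. This is defined for almost all
$\zeta\in\mu$.

\begin{theorem}
If $q\in P$ is homogeneous and not zero, then $q[\zeta]\neq0$ for almost all
$\zeta\in\mu$.
\end{theorem}

{\bf Proof: } Let $q\in P_m$, and write $\ev(q)=g/b$ with $g\in\cO$ and $b\neq0$
bounded. Assume that the set $Z$ of zeros of $g$ in $\mu$ is infinite. The
coefficients of $g$ lie in a finite extension $F'$ of $F$, and ${\rm Gal}(\Fb/F')$
acts on $\mu$ through an open subgroup of $\Z_p^\times$. Hence for fixed
$\psi\in\mu$ and $\zeta$ of sufficiently large order, $\psi\zeta$ is conjugate to
$\zeta$ over $F'$. Thus $\psi\zeta\in Z$ for almost all $\zeta\in Z$. It follows
that
\[ R=\{q'\in P_m:\ q'[\zeta]=0\mbox{ for almost all }\zeta\in Z\}\]
is a $\mu$-stable $\cB$-subspace. It contains $q$, so $R=P_m$ by Proposition 2.4.

On the other hand, choose logarithm matrices $\bL_i$ of exponent $c_i$. For almost
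all $\zeta\in\mu$ one of the columns of $\bL_i(\zeta)$ is a non-zero multiple of
some $e_n$, so that its first coordinate is not zero. Hence for almost all $\zeta$
one of the finitely many monomials $q'\in P_m$ in the columns of the $\bL_i$
satisfies $q'[\zeta]\neq0$. As $Z$ is infinite, these monomials cannot all lie in
$R$. This is a contradiction.\hfill$\Box$

\section{New Selmer classes vanish at isolated primes}

We return to the $\Z_p$-extension $L/K$ of section 1. Let $c_1,\ldots,c_t$ be
representatives up to sign of the non-zero exponents $c_v$. Logarithm matrices with
these exponents exist by Proposition 1.1, so the ring $P$ is defined. We say that a
matrix $A$ over $P$ has homogeneous rows if the entries of each row lie in a single
space $P_m$. By $\rk A$ we mean its rank over the field of fractions of $P$.

\begin{lemma}
If $A$ has homogeneous rows, then $\rk A[\zeta]=\rk A$ for almost all $\zeta\in\mu$.
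\end{lemma}

{\bf Proof: } All minors of $A$ are homogeneous, so we can apply Theorem 2.5 to
them.\hfill$\Box$

~

Fix a maximal $\Lambda$-linearly independent system $z_1,\ldots,z_r$ in $\bH^1$. For
almost all $\zeta$ it identifies $H^1(G,V_\zeta)$ with $\Fb^r$. We define a matrix
$A$ over $P$ with $r$ columns as follows. A ramified prime $w|p$ contributes the
single row
\[ (\cL_w(\loc_wz_1),\ldots,\cL_w(\loc_wz_r)),\]
whose entries lie in $\cV_{c_w}\subset P$. An unramified prime $w|p$ contributes the
two rows formed by the coordinates of these vectors. Their entries lie in $\cB$ by
Proposition 1.1 ii). Thus $A$ has homogeneous rows.

If $w$ is ramified, then for almost all $\zeta$ the values of $\cL_w$ at $\zeta$ lie
on a line $\langle e_n\rangle$, on which the first coordinate is injective. Hence by
Proposition 1.1 i), for every $w|p$ and almost all $\zeta$, the rows of $A[\zeta]$
belonging to $w$ express the condition $\loc_wz\in H^1_f(K_w,V_\zeta)$. In
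particular,
\[ (4)\qquad H^1_f(K,V_\zeta)=\ker A[\zeta]\]
for almost all $\zeta$.

\begin{proposition}
There is an integer $\lambda(L)$ such that $\dim H^1_f(K,V_\zeta)=\lambda(L)$ for
almost all $\zeta\in\mu$. Hence $\dim_EH^1_f(L_n,V)-\lambda(L)p^n$ is constant for
large $n$.
\end{proposition}

{\bf Proof: } By $(4)$ and Lemma 3.1 we can take $\lambda(L)=r-\rk A$.\hfill$\Box$

\begin{theorem}
Let $K$ be a number field in which $p$ splits completely, and let $v|p$ be an
isolated prime for the $\Z_p$-extension $L/K$. Then for almost all $\zeta\in\mu$ the
map
\[\loc_v:H^1_f(K,V_\zeta)\longrightarrow H^1(K_v,V_\zeta)\]
is zero.
\end{theorem}

{\bf Proof: } Choose a basis $m_1,m_2$ of $M_v$ and write
$\loc_vz_j=b_{1j}m_1+b_{2j}m_2$. This defines two rows $b_1,b_2$ with entries in
$\cB$. The vectors $X=\cL_v(m_1)$ and $Y=\cL_v(m_2)$ are a basis of $\cV_{c_v}$.
Hence $P=P'[X,Y]$ is a polynomial ring over the subring $P'$ generated by $\cB$ and
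the remaining spaces $\cV_{c_i}$. The row of $A$ belonging to $v$ is $Xb_1+Yb_2$.

Let $A'$ be the matrix obtained by deleting this row. Since $v$ is isolated, its
entries lie in $P'$. Let $A''$ be the matrix obtained by adding the rows $b_1$ and
$b_2$ to $A'$.

Denote by $U_\zeta\subset H^1(K_v,V_\zeta)$ the image of the classes in
$H^1(G,V_\zeta)$ which satisfy the Bloch-Kato condition at all $w|p$ other than $v$.
For almost all $\zeta$ these classes form the kernel of $A'[\zeta]$, and those among
them which vanish at $v$ form the kernel of $A''[\zeta]$. By Lemma 3.1 we get
\[ \dim U_\zeta=\rk A''-\rk A' \]
for almost all $\zeta$. By global reciprocity, $U_\zeta$ and $U_{\zeta^{-1}}$ are
orthogonal under the Tate pairing at $v$, because the local pairings at all other
places vanish. This is a perfect pairing of two-dimensional spaces. Choosing $\zeta$
such that our formula holds for both $\zeta$ and $\zeta^{-1}$, we find
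\[ \rk A''-\rk A'\leq1 .\]

Hence, over the field of fractions of $P'$, the map $(b_1,b_2)$ sends the kernel of
$A'$ into a line spanned by some vector $(y_1,y_2)\neq0$ with $y_1,y_2\in P'$. The
same is then true over the field of fractions of $P$. As $X$ and $Y$ are
indeterminates over $P'$, we have $Xy_1+Yy_2\neq0$. So a vector in the kernel of
$A'$ which is killed by $Xb_1+Yb_2$ is killed by $b_1$ and $b_2$. This shows that
$\rk A=\rk A''$.

Using Lemma 3.1 once more, we see that the inclusion
$\ker A''[\zeta]\subset\ker A[\zeta]$ is an equality for almost all $\zeta$. By
$(4)$ this is our claim.\hfill$\Box$

\begin{corollary}
If all primes over $p$ are isolated, then $\lambda(L)=\delta(L)$.
\end{corollary}

{\bf Proof: } By the theorem, $H^1_f(K,V_\zeta)=H^1_{str}(K,V_\zeta)$ for almost all
$\zeta$. Now apply $(2)$.\hfill$\Box$

~

Let $W$ be the Kuga-Sato variety of dimension $k-1$ in whose cohomology $V$ is
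realized, see \cite{sch}. It has good reduction at $p$. The $f$-component of the
\'etale Abel-Jacobi map sends homologically trivial cycles of codimension $k/2$ on
$W_{L_n}$ to $H^1_f(L_n,V)$, see \cite{ne}. For a prime $v|p$ of $K$ let $AJ_v$ be
its composition with the localization map to $\bigoplus_{w|v}H^1(L_{n,w},V)$.

We can now prove the result announced in the introduction.

\begin{theorem}
Let $f$ be a newform of even weight $k\geq4$ on $\Gamma_0(N)$ which satisfies $(H)$
at the prime $p\nmid2N$. Let $K$ be an imaginary quadratic field in which $p$
splits, and let $L/K$ be any $\Z_p$-extension other than the anticyclotomic one.

i) Let $v$ be a prime which ramifies in $L$. There is an $n_0$ such that for all
$n\geq n_0$ and all $z\in H^1_f(L_n,V)$ the class
$p^{n-n_0}z-{\rm Tr}_{L_n/L_{n_0}}z$ is trivial at all primes over $v$. In
particular, every homologically trivial cycle $Z$ of codimension $k/2$ on $W_{L_n}$
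satisfies
\[ p^{n-n_0}AJ_v(Z)=AJ_v({\rm Tr}_{L_n/L_{n_0}}Z).\]

ii) Suppose that both primes over $p$ ramify in $L$. Then $\lambda(L)=\delta(L)$. If
moreover $H^1_f(K,V)\rightarrow\bigoplus_{v|p}H^1(K_v,V)$ is injective, then
$\dim_EH^1_f(L_n,V)$ is bounded.
\end{theorem}

{\bf Proof: } Let $v$ and $\overline{v}$ be the primes over $p$. By class field
theory, the map $L\mapsto(c_v:c_{\overline{v}})$ is a bijection from the set of
$\Z_p$-extensions of $K$ to ${\mathbb P}^1(\Q_p)$. It sends the cyclotomic extension
to $(1:1)$ and the anticyclotomic one to $(1:-1)$. For every other $L$ all ramified
primes are isolated, so Theorem 3.3 applies. If $L$ is cyclotomic, then
$H^1_f(K,V_\zeta)=0$ for almost all $\zeta$ by the theorems of Rohrlich and Kato
(\cite{ka}, 13.5 and 14.2).

In both cases there is an $n_0$ such that $\loc_v$ vanishes on $H^1_f(K,V_\zeta)$
whenever $\zeta^{p^{n_0}}\neq1$. The class in i) has non-zero components only at
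such $\zeta$. This proves i).

The equality in ii) is Corollary 3.4 if $L$ is not cyclotomic. In the cyclotomic
case $\lambda(L)=0$, and $\delta(L)\leq\lambda(L)$ by $(2)$. The last assertion
follows from $(2)$ with $\zeta=1$.\hfill$\Box$

\section{Appendix}

In this section we show that for CM fields the hypothesis of Corollary 3.4 holds for
most $\Z_p$-extensions, and we deduce a boundedness result for Selmer groups over
abelian fields. We keep the assumptions on $f$ and $p$.

Let ${\cal A}$ be the $\Q_p$-vector space of continuous homomorphisms
$G\rightarrow\Q_p$. The $\Z_p$-extensions of $K$ correspond to the lines in
${\cal A}$, and the exponents $c_v$ are induced by linear forms on ${\cal A}$.

\begin{theorem}
Let $K$ be a CM field in which $p$ splits completely.

i) For all $L$ outside a finite union of hyperplanes in ${\mathbb P}({\cal A})$ we
have $\lambda(L)=\delta(L)$. These hyperplanes do not depend on $f$.

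ii) If $K$ is abelian over $\Q$, then $\dim_EH^1_f(L_n,V)$ is bounded for all $L$
outside a hypersurface in ${\mathbb P}({\cal A})$.
\end{theorem}

{\bf Proof: } i) By Corollary 3.4 it suffices to show that the linear forms $c_v$,
and $c_v\pm c_w$ for $v\neq w$, are not zero. On the cyclotomic line all $c_v$ are
equal and non-zero, which settles $c_v$ and $c_v+c_w$. The minus part of the unit
group of $K$ is finite. Hence by class field theory every family $(c_v)$ with
$c_{\overline{v}}=-c_v$ comes from an element of ${\cal A}$. This settles $c_v-c_w$.

ii) Let $\widetilde{\Lambda}$ be the Iwasawa algebra of the compositum of all
$\Z_p$-extensions of $K$. The finitely generated module
$H^2(G,T\otimes\widetilde{\Lambda})$ commutes with base change, since $G$ has
$p$-cohomological dimension two. By \cite{ka}, 13.5 and 14.2 together with $(1)$,
its fibre at some cyclotomic character of finite order vanishes. So it is
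annihilated by an element $g\neq0$ of $\widetilde{\Lambda}$.

Evaluating $g$ at the characters $\exp\circ\,a$ for small $a\in{\cal A}$, we get a
non-zero power series on ${\cal A}$. Let $g_0$ be its non-zero homogeneous part of
lowest degree. If $g_0$ does not vanish on the line belonging to $L$, then $g$ has
non-zero image in $\Lambda$, so that $\delta(L)=0$. Now our claim follows from i)
and Proposition 3.2.\hfill$\Box$

\begin{thebibliography}{GHKL}

\bibitem[Be]{be} L. Berger: Repr\'esentations de de Rham et normes universelles.
Bull. Soc. Math. France {\bf 133} (2005).

\bibitem[BK]{bk} S. Bloch, K. Kato: $L$-functions and Tamagawa numbers of motives.
In: The Grothendieck Festschrift I. Birkh\"auser 1990.

\bibitem[Ca]{ca} H. Carayol: Sur les repr\'esentations $l$-adiques associ\'ees aux
formes modulaires de Hilbert. Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986).

\bibitem[CH]{ch} F. Castella, M.-L. Hsieh: Heegner cycles and $p$-adic
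$L$-functions. Math. Ann. {\bf 370} (2018).

\bibitem[Co]{co} C. Cornut: Mazur's conjecture on higher Heegner points. Invent.
Math. {\bf 148} (2002).

\bibitem[De]{de} P. Deligne: Cat\'egories tannakiennes. In: The Grothendieck
Festschrift II. Birkh\"auser 1990.

\bibitem[GHKL]{ghkl} R. Gajek-Leonard, J. Hatley, D. Kundu, A. Lei: On a conjecture
of Mazur predicting the growth of Mordell-Weil ranks in $\Z_p$-extensions. Preprint
2024.

\bibitem[Ka]{ka} K. Kato: $p$-adic Hodge theory and values of zeta functions of
modular forms. Ast\'erisque {\bf 295} (2004).

\bibitem[Katz]{katz} N. Katz: Exponential sums and differential equations. Annals of
Mathematics Studies {\bf 124}. Princeton 1990.

\bibitem[KL]{kl} D. Kundu, A. Lei: Mazur's growth number conjecture in the rank one
case. Preprint 2025.

\bibitem[LLZ]{llz} A. Lei, D. Loeffler, S. L. Zerbes: Wach modules and Iwasawa
theory for modular forms. Asian J. Math. {\bf 14} (2010).

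\bibitem[LS]{ls} A. Lei, F. Sprung: Ranks of elliptic curves over
$\Z_p^2$-extensions. Israel J. Math. {\bf 236} (2020).

\bibitem[LZ]{lz} D. Loeffler, S. L. Zerbes: Iwasawa theory and $p$-adic
$L$-functions over $\Z_p^2$-extensions. Int. J. Number Theory {\bf 10} (2014).

\bibitem[Ma]{ma} B. Mazur: Modular curves and arithmetic. In: Proceedings of the
International Congress of Mathematicians, Warsaw 1983.

\bibitem[Ne]{ne} J. Nekov\'a\v{r}: $p$-adic Abel-Jacobi maps and $p$-adic heights.
In: The arithmetic and geometry of algebraic cycles. CRM Proc. Lecture Notes
{\bf 24} (2000).

\bibitem[PR1]{pr1} B. Perrin-Riou: Th\'eorie d'Iwasawa des repr\'esentations
$p$-adiques sur un corps local. Invent. Math. {\bf 115} (1994).

\bibitem[PR2]{pr2} B. Perrin-Riou: Repr\'esentations $p$-adiques et normes
universelles I. J. Amer. Math. Soc. {\bf 13} (2000).

\bibitem[Po]{po} R. Pollack: On the $p$-adic $L$-function of a modular form at a
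supersingular prime. Duke Math. J. {\bf 118} (2003).

\bibitem[Sch]{sch} A. J. Scholl: Motives for modular forms. Invent. Math.
{\bf 100} (1990).

\bibitem[Sp]{sp} F. Sprung: Iwasawa theory for elliptic curves at supersingular
primes: a pair of main conjectures. J. Number Theory {\bf 132} (2012).

\bibitem[Va]{va} V. Vatsal: Special values of anticyclotomic $L$-functions. Duke
Math. J. {\bf 116} (2003).

\end{thebibliography}

\end{document}
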